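\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=2.9cm,right=2.9cm,top=3cm,bottom=3cm]{geometry}
\usepackage{enumitem}

\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CN}{\mathbb{C}^N}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\large\textbf{A SHORT PROOF THAT BOUNDARY OBSERVABILITY OF WAVE SYSTEMS\\ DOES NOT DEPEND ON THE REGULARITY LEVEL}}

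\vspace{\baselineskip}

{\large Claude. Autonomous unpublished manuscript}
\end{center}

\paragraph{Abstract.} Perrin proved by microlocal analysis that boundary observability of a system of wave equations passes from one Sobolev level to any other, provided that the observation region is enlarged when the level decreases. We give a short proof by Hilbert space methods, which also removes the enlargement. The key fact is that the Gramian formed with the space-time $H^s$ inner product remains invertible at all levels between $s-1$ and $s+1$. It follows from one integration by parts in time.

\tableofcontents

\section*{Introduction}

We work on a compact Riemannian manifold $(M,g)$ with boundary $\partial M$, and with functions valued in $\CN$, $N\geq 1$. Set $\sP=\Delta-X-q$, where the Laplace-Beltrami operator $\Delta$ acts on each component, $X$ is a vector field with smooth $N\times N$ matrix coefficients, and $q$ is a smooth matrix potential. The formal adjoint $\sP^\ast$ belongs to the same class of operators. We study the system
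\begin{equation}\label{eq_wave}
\left\{
\begin{array}{rcccl}
\partial_t^2u-\sP u&=&0&\quad&\text{in }\R\times M,\\
(u(0),\partial_tu(0))&=&(u^0,u^1)&\quad&\text{in }M,\\
u&=&0&\quad&\text{on }\R\times\partial M.
\end{array}
\right.
\end{equation}
Its data are taken in $\cE^s=\cK^{s+1}\times\cK^s$, $s\in\R$, where $\cK^s$ is the Sobolev space of order $s$ with the compatibility conditions of the Dirichlet problem for $\sP$ (see Section 1.1). Fix $T>0$. By a \emph{cutoff} we mean a function $\Theta=(\Theta_1,\dots,\Theta_N)\in\mathscr{C}^\infty_{\mathrm c}((0,T)\times\partial M,\CN)$, and $\diag(\Theta)$ is the diagonal matrix with entries $\Theta_k$.

\begin{defn}[$H^s$-observability for $\Theta$]
Given $s\in\R$ and a cutoff $\Theta$, \emph{$H^s$-observability for $\Theta$} is the property that, for some $C>0$, the solutions of \eqref{eq_wave} satisfy
\[\norm{(u^0,u^1)}_{\cE^s}\leq C\norm{\diag(\Theta)\partial_\nu u}_{H^s((0,T)\times\partial M,\CN)},\quad (u^0,u^1)\in\cE^s.\]
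\end{defn}

We prove the following theorem.

\begin{thm}\label{thm_main}
Let $s_1,s_2$ be any real numbers and let $\Theta$ be a cutoff. Then $H^{s_1}$-observability for $\Theta$ implies $H^{s_2}$-observability for $\Theta$. It also implies $H^{s_2}$-observability for every cutoff $\tilde\Theta$ such that $\tilde\Theta_k\neq0$ on $\supp\Theta_k$ for $1\leq k\leq N$.
\end{thm}

This contains the main result of Perrin \cite[Theorem 4]{Perrin}, which is the first assertion for $s_1<s_2$ and the second one for $s_1>s_2$. (We always refer to the arXiv version of that article.) Its interest for control theory is that $H^{-s}$-observability is dual to exact controllability with boundary controls in $H^s((0,T)\times\partial M,\CN)$. As noted in \cite{Perrin}, the scalar case can be treated through the geometric control condition of \cite{BLR,BG}. For systems, the only earlier proof we know is Perrin's. It raises and lowers the level by separate arguments. Lowering relies on a microlocal estimate, obtained from a parametrix in a half-space, which says that $\partial_t$ is elliptic on Neumann traces. Compact remainders must then be removed, and the cutoff is enlarged in the study of the invisible solutions. The proof below treats both directions together and uses neither pseudo-differential calculus nor compactness-uniqueness.

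Our method is closest to the work of Dehman and Lebeau \cite{DL} and of Ervedoza and Zuazua \cite{EZ}. They showed, for internal control of waves and for abstract groups respectively, that the inverse of the Gramian of Lions' Hilbert Uniqueness Method \cite{Lions} preserves regularity. We borrow from \cite{EZ} the idea that, with a smooth weight in time, a time-derivative can be moved across the Gramian at the cost of a bounded error. A related change of inner product was used by Haase \cite{Haase} to write a group generator as a bounded perturbation of a skew-adjoint operator. In \cite{EZ}, the observation is square integrable in time with values in a fixed space, and the abstract result concerns time regularity of the control. What we add is the use of the space-time $H^s$ inner product, together with the duality argument described next.

\paragraph{Main ideas of the proof.} Write $\cO U=\diag(\Theta)\partial_\nu u$ for $U=(u^0,u^1)$. Observability at level $s$ means that $(\cO U,\cO V)_{H^s}$ is an equivalent inner product on $\cE^s$. Since $\partial_t$ is skew-adjoint on $H^s$, the generator of \eqref{eq_wave} is skew-adjoint for this inner product, up to a bounded operator. It follows that this inner product puts $\cE^{s+\sigma}$ and $\cE^{s-\sigma}$ in duality for $|\sigma|\leq1$. Hence
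\[\norm{U}_{\cE^{s+\sigma}}\lesssim\sup_{V\neq0}\frac{|(\cO U,\cO V)_{H^s}|}{\norm{V}_{\cE^{s-\sigma}}}\leq\norm{\cO U}_{H^{s+\sigma}}\,\sup_{V\neq0}\frac{\norm{\cO V}_{H^{s-\sigma}}}{\norm{V}_{\cE^{s-\sigma}}}.\]
The last supremum is finite by the classical hidden regularity of the normal derivative. Thus the upper bound for $\cO$ at level $s-\sigma$ yields the lower bound at level $s+\sigma$, whatever the sign of $\sigma$.

\paragraph{Outline.} Section 1 sets up the spaces and the solutions of \eqref{eq_wave}. The Gramian is studied in Section 2, and Theorem \ref{thm_main} is deduced in Section 3. The well-posedness facts stated in Section 1 are proved in Appendix A, so that no result of \cite{Perrin} is assumed.

\paragraph{Notation.} Inner products are linear in the first variable. For a Hilbert space $\cX$, we denote by $\cX'$ the space of continuous antilinear forms on $\cX$, by $\langle\cdot,\cdot\rangle$ the corresponding pairing, and by $\cL(\cX)$ the bounded operators on $\cX$. The adjoint of $S:\cX_0\to\cX_1$ is $S':\cX_1'\to\cX_0'$. We write $a\lesssim b$ if $a\leq Cb$ with $C$ independent of the functions being estimated.

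\vspace{\baselineskip}
\noindent
\textit{Keywords:} wave systems, boundary observability, Gramian, Sobolev scales.
\newline
\textit{MSC2020:} 93B07, 93B05, 35L53.

\section{Functional setting}

\subsection{The scale of spaces}

We use the following standard properties of the complex interpolation spaces $[\cX_0,\cX_1]_\eta=[\cX_1,\cX_0]_{1-\eta}$, $\eta\in[0,1]$, where $\cX_1\subset\cX_0$ is a continuous dense embedding of Hilbert spaces (see \cite[Chapter 4]{BL} and \cite[Chapter 1]{LM}).
\begin{itemize}
\item These spaces decrease as $\eta$ grows, and $\cX_1$ is dense in each of them.
\item One has $([\cX_0,\cX_1]_\eta)'=[\cX_0',\cX_1']_\eta$.
\item An operator between two such couples which is bounded for $\eta=0$ and $\eta=1$ is bounded for every $\eta$. Applying this also to the inverse, one sees that an operator which is an isomorphism for $\eta=0$ and $\eta=1$ is an isomorphism for every $\eta$.
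\item If $S\geq1$ is self-adjoint and $D_a$ is the Hilbert space with norm $\norm{S^a\cdot}$, $a\in\R$, then $[D_a,D_b]_\eta=D_{(1-\eta)a+\eta b}$.
\end{itemize}

Following \cite{Perrin}, for $m\in\mathbb N=\{0,1,\dots\}$ and $0<\eta<1$, put
\[\cK^m=\left\{u\in H^m(M,\CN):\ \sP^ku\in H^1_0(M,\CN)\text{ whenever }0\leq2k<m\right\},\qquad\cK^{m+\eta}=[\cK^m,\cK^{m+1}]_\eta.\]
The same formulas with $\sP^\ast$ define $\cK^s_\ast$ for $s\geq0$. Finally, $\cK^{-s}=(\cK_\ast^s)'$, with $\cK^0=L^2$ as pivot space. On $\cK^m$ with $m\geq1$, $\sP$ acts as a differential operator. On $\cK^{-m}$ with $m\geq0$, it acts as the adjoint of $\sP^\ast:\cK_\ast^{m+2}\to\cK_\ast^m$. These definitions extend one another by Green's formula.

\begin{rem}
Fractional spaces carry their interpolation norm. For $s\geq0$, this is equivalent to the $H^s$ norm written in \cite{Perrin}, except when $s\in\frac12+2\mathbb N$. At those values (for instance $\cK^{1/2}=H^{1/2}_{00}$), it is the interpolation norm that makes $\cK^s$ a Hilbert space, as is required there too.
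\end{rem}

\begin{prop}\label{prop_spaces}
For every $s\in\R$, the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item If $\delta>0$, then $\cK^{s+\delta}$ is continuously and densely embedded in $\cK^s$.
\item For $\mu>0$ large enough, independently of $s$, $\mu-\sP:\cK^{s+2}\to\cK^s$ is an isomorphism.
\item For $\eta\in[0,1]$, $[\cK^{s-1},\cK^{s+1}]_\eta=\cK^{s-1+2\eta}$, with equivalent norms.
\end{enumerate}
\end{prop}

Properties \emph{(i)} and \emph{(iii)} pass to the products $\cE^s=\cK^{s+1}\times\cK^s$.

\subsection{The wave group and the observation operator}

Set $A(u^0,u^1)=(u^1,\sP u^0)$, so that $A:\cE^{s+1}\to\cE^s$ is bounded for all $s$. On $\cE^0=H_0^1\times L^2$, with domain $\cE^1$, it is a bounded perturbation of the skew-adjoint operator $(u^0,u^1)\mapsto(u^1,(\Delta-1)u^0)$. By Stone's theorem and the bounded perturbation theorem \cite{Pazy}, it generates a group, and for some $\omega\geq0$,
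\begin{equation}\label{eq_group}
\norm{e^{tA}}_{\cL(\cE^0)}\leq e^{\omega|t|},\qquad\norm{(\lambda-A)^{-1}}_{\cL(\cE^0)}\leq\frac1{|\lambda|-\omega},\qquad t,\lambda\in\R,\ |\lambda|>\omega.
\end{equation}
The solution of \eqref{eq_wave} with data $U$ is given by $(u(t),\partial_tu(t))=e^{tA}U$. For $U\in\cE^1$, the normal derivative is an ordinary trace, and we put
\[\cO_\Theta U=\diag(\Theta)\partial_\nu u.\]
For rougher data, the solution and its normal derivative are the continuous extensions of these.

Let $\cY^s=H^s(\R\times\partial M,\CN)$, with the norm $\norm{\Lambda^sf}_{L^2}$, where $\Lambda=(1-\partial_t^2-\Delta_{\partial M})^{1/2}$. On distributions supported in a fixed compact subset of $(0,T)\times\partial M$, this norm is equivalent to that of $H^s((0,T)\times\partial M,\CN)$. Therefore $H^s$-observability for $\Theta$ reads
\begin{equation}\label{eq_obs}
\norm{U}_{\cE^s}\lesssim\norm{\cO_\Theta U}_{\cY^s},\quad U\in\cE^s.
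\end{equation}

\begin{prop}\label{prop_waves}
For every $s\in\R$, the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item For $\lambda\in\R$ with $|\lambda|$ large, $\lambda-A:\cE^{s+1}\to\cE^s$ is an isomorphism, and $\norm{(\lambda-A)^{-1}}_{\cL(\cE^s)}\to0$ as $|\lambda|\to\infty$.
\item \emph{Hidden regularity.} For every cutoff $\Theta$, the operator $\cO_\Theta$ is bounded from $\cE^s$ to $\cY^s$, and
\begin{equation}\label{eq_leibniz}
\cO_\Theta AU=\partial_t\cO_\Theta U-\cO_{\partial_t\Theta}U\quad\text{in }\cY^{s-1},\quad U\in\cE^s.
\end{equation}
\end{enumerate}
\end{prop}

\section{Invertibility of the Gramian}

\subsection{Statement}

Fix $s\in\R$ and a cutoff $\Theta$, and abbreviate $\cO=\cO_\Theta$ and $\dot\cO=\cO_{\partial_t\Theta}$. For $\sigma\in\R$, $f\in\cY^{s+\sigma}$ and $h\in\cY^{s-\sigma}$, set
\[(f,h)_s=\left(\Lambda^{s+\sigma}f,\Lambda^{s-\sigma}h\right)_{L^2}.\]
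This number does not depend on the admissible value of $\sigma$, and for $\sigma=0$ it is the inner product of $\cY^s$. Since $\partial_t$ commutes with $\Lambda$, one has
\begin{equation}\label{eq_skew}
(\partial_tf,h)_s+(f,\partial_th)_s=0,\quad f\in\cY^{s+1},\ h\in\cY^s.
\end{equation}

Define the Gramian $G_\sigma:\cE^{s+\sigma}\to(\cE^{s-\sigma})'$ by
\[\langle G_\sigma U,V\rangle=(\cO U,\cO V)_s,\quad U\in\cE^{s+\sigma},\ V\in\cE^{s-\sigma}.\]
The Cauchy-Schwarz inequality and hidden regularity at level $s-\sigma$ give
\begin{equation}\label{eq_gramian_bound}
\norm{G_\sigma U}_{(\cE^{s-\sigma})'}\lesssim\norm{\cO U}_{\cY^{s+\sigma}},\quad U\in\cE^{s+\sigma}.
\end{equation}
In particular, $G_\sigma$ is bounded. Both $\cE^{s+\sigma}$ and $(\cE^{s-\sigma})'$ shrink as $\sigma$ grows, and the operators $G_\sigma$ are restrictions of one another.

\begin{thm}[Invertibility of the Gramian]\label{thm_gramian}
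If $H^s$-observability for $\Theta$ holds, then $G_\sigma$ is an isomorphism for every $\sigma\in[-1,1]$.
\end{thm}

\subsection{Proof of Theorem \ref{thm_gramian}}

\paragraph{Step 1: $\sigma=0$.} By \eqref{eq_obs} and hidden regularity, $(\cO U,\cO V)_s$ is an equivalent inner product on $\cE^s$. So $G_0$ is an isomorphism, by the Riesz representation theorem.

\paragraph{Step 2: $\sigma=1$.} Take $U\in\cE^{s+1}$ and $V\in\cE^s$. By \eqref{eq_leibniz} and \eqref{eq_skew},
\[(\cO AU,\cO V)_s+(\cO U,\cO AV)_s=-(\dot\cO U,\cO V)_s-(\cO U,\dot\cO V)_s.\]
By hidden regularity, the right-hand side is a bounded sesquilinear form on $\cE^s\times\cE^s$. By Step 1, it equals $(\cO BU,\cO V)_s$ for some $B\in\cL(\cE^s)$. For real $\lambda$, we obtain
\[\big(\cO U,\cO(\lambda+A)V\big)_s=\big(\cO(\lambda-A+B)U,\cO V\big)_s,\]
that is,
\begin{equation}\label{eq_key}
(\lambda+A)'\,G_1=G_0\,(\lambda-A+B)\quad\text{as operators from }\cE^{s+1}\text{ to }(\cE^s)'.
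\end{equation}
Choose $\lambda$ large. By Proposition \ref{prop_waves}-\emph{(i)}, $(\lambda+A)':(\cE^{s-1})'\to(\cE^s)'$ is an isomorphism. So is
\[\lambda-A+B=\left(\mathrm{Id}+B(\lambda-A)^{-1}\right)(\lambda-A):\cE^{s+1}\to\cE^s,\]
because $\norm{B(\lambda-A)^{-1}}_{\cL(\cE^s)}<1$. Hence \eqref{eq_key} shows that $G_1$ is an isomorphism.

\paragraph{Step 3: $-1\leq\sigma<1$.} One has $\langle G_{-1}U,V\rangle=\overline{\langle G_1V,U\rangle}$ for $U\in\cE^{s-1}$ and $V\in\cE^{s+1}$. Thus $G_{-1}$ is the adjoint of $G_1$, and it is an isomorphism as well. For $\eta=\frac{1+\sigma}2$, Proposition \ref{prop_spaces}-\emph{(iii)} gives
\[[\cE^{s-1},\cE^{s+1}]_\eta=\cE^{s+\sigma},\qquad[(\cE^{s+1})',(\cE^{s-1})']_\eta=(\cE^{s-\sigma})'.\]
Interpolating between the isomorphism $G_{-1}$ and its restriction $G_1$, we conclude that $G_\sigma$ is an isomorphism. \qed

\section{Observability at every level}

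\begin{proof}[Proof of Theorem \ref{thm_main}]
Assume $H^s$-observability for $\Theta$, and let $|\sigma|\leq1$. Theorem \ref{thm_gramian} and \eqref{eq_gramian_bound} give
\[\norm{U}_{\cE^{s+\sigma}}\lesssim\norm{G_\sigma U}_{(\cE^{s-\sigma})'}\lesssim\norm{\cO_\Theta U}_{\cY^{s+\sigma}},\quad U\in\cE^{s+\sigma}.\]
This is $H^{s+\sigma}$-observability for $\Theta$. Finitely many such steps lead from $s_1$ to $s_2$, which proves the first assertion.

If $\tilde\Theta_k\neq0$ on $\supp\Theta_k$ for all $k$, then the functions $a_k=\Theta_k/\tilde\Theta_k$, extended by zero outside $\supp\Theta_k$, are smooth and compactly supported. As $\cO_\Theta=\diag(a)\cO_{\tilde\Theta}$, we get $\norm{\cO_\Theta U}_{\cY^{s_2}}\lesssim\norm{\cO_{\tilde\Theta}U}_{\cY^{s_2}}$, and the second assertion follows from the first.
\end{proof}

\begin{rem}
To reach fractional levels, it matters that we interpolate an isomorphism, since lower bounds do not interpolate in general. For example, give sequences $(x_k)_{k\in\mathbb N}$ the norms $\norm{x}_s^2=\sum_k4^{sk}|x_k|^2$, and let $S$ be the right shift. Then $\norm{x-Sx}_s\geq|1-2^s|\norm{x}_s$, so $\mathrm{Id}-S$ is bounded below for every $s\neq0$. Indicator functions of long intervals show that it is not bounded below for $s=0$.
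\end{rem}

\appendix

\section{Proofs for Section 1}

The results of this appendix are not new. They rest on the classical theory of \cite{LM,LLT}, and versions for systems appear in \cite{Perrin}, from which we take the reduction to $|s|\leq1$ in Step 3 of Section A.1.

\subsection{Proof of Proposition \ref{prop_spaces}}

\paragraph{Step 1: Nonnegative integers.} For $\mu$ large and $u\in H_0^1$, one has
\[\Re\langle(\mu-\sP)u,u\rangle\geq\norm{\nabla u}_{L^2}^2+\mu\norm{u}_{L^2}^2-C\norm{u}_{H^1}\norm{u}_{L^2}\gtrsim\norm{u}_{H^1}^2.\]
The Lax-Milgram theorem then gives \emph{(ii)} for $s=-1$. For $m\in\mathbb N$, it follows from this and the definitions that $\mu-\sP:\cK^{m+2}\to\cK^m$ is bounded and injective. Given $f\in\cK^m$, let $u\in H_0^1$ solve $(\mu-\sP)u=f$, so that $\Delta u=(\mu+X+q)u-f$. Scalar elliptic regularity states that $w\in H^1_0$ and $\Delta w\in H^j$ imply $w\in H^{j+2}$. Using it on each component for $j=0,\dots,m$, we find $u\in H^{m+2}$. By induction on $k$, we also have $\sP^{k+1}u=\mu\sP^ku-\sP^kf\in H_0^1$ for $0\leq2k<m$. Thus $u\in\cK^{m+2}$, which proves \emph{(ii)} for $s=m$.

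For $m=0,1$, the space $\cK^{m+1}$ is dense in $\cK^m$, as it contains the test functions. Applying powers of $(\mu-\sP)^{-1}$ gives this density for all $m\in\mathbb N$.

\paragraph{Step 2: Real exponents.} Step 1 also applies to $\sP^\ast$. Taking adjoints, we obtain \emph{(i)} and \emph{(ii)} for the remaining integer exponents. By duality, the formula $\cK^{m+\eta}=[\cK^m,\cK^{m+1}]_\eta$ holds for all $m\in\mathbb Z$. Interpolation now gives \emph{(i)} and \emph{(ii)} in general.

\paragraph{Step 3: Proof of \emph{(iii)}.} Let $D_a$, $a\in\R$, be the scale associated with $(1-\Delta_{\mathrm{Dir}})^{1/2}$, where $\Delta_{\mathrm{Dir}}$ is the Dirichlet Laplacian. For $m=0,1,2$, one has $\cK^m=\cK^m_\ast=D_m$, these spaces being $L^2$, $H_0^1$ and $H^2\cap H_0^1$. Hence $\cK^a=D_a$ for $|a|\leq2$, which gives \emph{(iii)} for $|s|\leq1$. By \emph{(ii)}, a suitable integer power of $\mu-\sP$ reduces any $s$ to this case. \qed

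\subsection{Proof of Proposition \ref{prop_waves}}

\paragraph{Step 1: Proof of \emph{(i)}.} Both $(\lambda-A)(\lambda+A)$ and $(\lambda+A)(\lambda-A)$ act as $\lambda^2-\sP$ on each component. By Proposition \ref{prop_spaces}-\emph{(ii)}, $\lambda-A:\cE^{s+1}\to\cE^s$ is therefore surjective and injective for all $s$, once $|\lambda|$ is large. Fix such a value $\lambda_0>\omega$. For $m\in\mathbb Z$, the isomorphism $(\lambda_0-A)^m:\cE^m\to\cE^0$ commutes with the resolvent and with the group (for $m<0$, this extends the group to $\cE^m$). So the bounds \eqref{eq_group} hold on $\cE^m$ up to a constant factor, and then on every $\cE^s$ by interpolation. This proves \emph{(i)}.

Since $\partial_t^ju(t)$ is the first component of $e^{tA}A^jU$, we also obtain
\begin{equation}\label{eq_energy}
\norm{u}_{H^{m+1}((0,T)\times M)}\lesssim\norm{U}_{\cE^m},\quad U\in\cE^m,\ m\in\mathbb N.
\end{equation}

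\paragraph{Step 2: The multiplier estimate.} Write $\Box=\partial_t^2-\Delta$. We claim that if $m\in\mathbb N$ and $v\in H^{m+2}(\R\times M,\CN)$ vanishes on $\R\times\partial M$, then
\begin{equation}\label{eq_rellich}
\norm{\partial_\nu v}_{\cY^m}\lesssim\norm{v}_{H^{m+1}(\R\times M)}+\norm{\Box v}_{H^m(\R\times M)}.
\end{equation}
Let $L$ be a smooth real vector field on $M$ which equals the outward unit normal on $\partial M$. On the boundary, $\partial_tv=0$ and $|\nabla v|=|\partial_\nu v|$. Integration by parts and the divergence theorem give
\begin{align*}
2\Re\int_{\R\times M}\Box v\cdot\overline{Lv}&=-2\norm{\partial_\nu v}_{\cY^0}^2+\int_{\R\times M}L\left(|\nabla v|^2-|\partial_tv|^2\right)+O\left(\norm{v}_{H^1}^2\right)\\
&=-\norm{\partial_\nu v}_{\cY^0}^2+O\left(\norm{v}_{H^1}^2\right).
\end{align*}
This proves \eqref{eq_rellich} for $m=0$. For $m\geq1$, let $Z$ range over $\partial_t$ and finitely many smooth vector fields on $M$ which are tangent to $\partial M$ and span its tangent spaces. On the boundary, $Zv$ vanishes and $[Z,L]v$ is a smooth multiple of $\partial_\nu v$. Hence
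\[\norm{\partial_\nu v}_{\cY^m}\lesssim\norm{\partial_\nu v}_{\cY^{m-1}}+\sum_Z\norm{\partial_\nu Zv}_{\cY^{m-1}}.\]
As $[\Box,Z]$ has order at most two, \eqref{eq_rellich} follows from the case $m-1$ applied to $v$ and to each $Zv$.

\paragraph{Step 3: Proof of \emph{(ii)}.} Let $m\in\mathbb N$ and $U\in\cE^{m+1}$. Extend $\Theta$ to a function in $\mathscr C^\infty_{\mathrm c}((0,T)\times M,\CN)$ and set $v=\diag(\Theta)u$. Then $v\in H^{m+2}(\R\times M,\CN)$ by \eqref{eq_energy}, and on the boundary $v=0$ and $\partial_\nu v=\cO_\Theta U$. Since $\Box u=-Xu-qu$, the function $\Box v$ involves derivatives of $u$ of order at most one. Thus \eqref{eq_rellich} and \eqref{eq_energy} give
\begin{equation}\label{eq_hidden}
\norm{\cO_\Theta U}_{\cY^m}\lesssim\norm{U}_{\cE^m},
\end{equation}
which extends to $U\in\cE^m$ by density.

For data in $\cE^2$, identity \eqref{eq_leibniz} is the Leibniz rule. Suppose that \eqref{eq_hidden} holds for some integer $m\leq0$ and for all cutoffs. For $U\in\cE^1$, put $V=(\lambda_0-A)^{-1}U\in\cE^2$. Then
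\[\norm{\cO_\Theta U}_{\cY^{m-1}}=\norm{(\lambda_0-\partial_t)\cO_\Theta V+\cO_{\partial_t\Theta}V}_{\cY^{m-1}}\lesssim\norm{V}_{\cE^m}\lesssim\norm{U}_{\cE^{m-1}}.\]
By density and descending induction, \eqref{eq_hidden} holds for all $m\in\mathbb Z$. Interpolation gives it for all real exponents, and \eqref{eq_leibniz} extends to every $\cE^s$ by density. \qed

\end{document}
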